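\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\body}{\mathcal B}
\newcommand{\conf}{\mathtt{Conf}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Sharp thresholds for configuration spaces of hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every convex region, the radius below which $n$ hard spheres have the homotopy type of $n$ points. It is the radius $r$ at which the inner parallel body has minimal width $2(n-1)r$. For regions bounded by half-spaces and strictly convex semi-algebraic obstacles we characterize all the radii at which the topology changes, with no non-degeneracy assumption: some configuration must carry a positive stress on every contact. We also find the threshold for smooth regions with a narrow neck, and show that in a general region the first balanced configuration need not change the topology.
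\end{abstract}

\maketitle

\section{Introduction}

The space $\conf(n)$ of $n$ distinct labeled points in a region $\body\subset\R^d$ is a classical object. Statistical mechanics and motion planning lead one to give the points a size, and to study the subspace $\conf(n,r)$ of centers of $n$ non-overlapping balls of radius $r$ in $\body$. This subspace approximates $\conf(n)$ when $r$ is small and is empty when $r$ is large. We are concerned with the radius $r_*$ at which the inclusion first fails to be a homotopy equivalence.

Baryshnikov, Bubenik and Kahle \cite{BBK} proved that the topology can change only at the radius of a mechanically balanced configuration. They deduced that $r_*=L/2n$ for a rectangular box with shortest side $L$. Alpert \cite{Alpert} proved that $r_*=1/n$ for the unit ball. Balanced configurations have also been studied for five disks in a square \cite{CGKM} and for caps on a sphere \cite{KKLS}, and disks in an infinite strip are treated in \cite{AKM}.

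Two questions raised in \cite{BBK} are whether the topology changes at the first balanced configuration in other regions, and how their necessary condition for a change can be made sufficient. Two further statements are announced there without proof: a finer criterion for a value to be regular, and the vanishing of the top Betti numbers in a box for $r>L/2n$. We are not aware of published proofs of either. (Section and theorem numbers refer to the arXiv version of \cite{BBK}.)

Our main result, Theorem~\ref{thm:convex}, gives the threshold for every convex region. Let $\body_r$ be the set of points of $\body$ at distance at least $r$ from the boundary, and let $w$ denote minimal width. Then $r_*$ is the unique solution of
\[
w(\body_r)=2(n-1)r,
\]
and it is also the least radius of a balanced configuration. For every larger $r$ the cohomology of $\conf(n,r)$ vanishes in degrees at least $(n-1)(d-1)$, so no map at all is a homotopy equivalence with $\conf(n)$. The formula gives $w(\body)/2n$ for centrally symmetric regions, which covers boxes and balls, but $w(\body)/(2n+1)$ for an equilateral triangle. Theorem~\ref{thm:radii} gives the threshold for balls of unequal radii.

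Before this we sharpen the Morse theory. For a class of regions that includes all convex polytopes and many non-convex regions, the topology changes at $r$ if and only if some configuration of radius $r$ is in equilibrium with a positive stress on \emph{every} contact (Theorem~\ref{thm:criterion}). Finally, if a ball of radius $R$ and no larger one rolls freely inside a smooth region, then $r_*\ge R/n$, with equality when $R$ is limited by a neck and not by curvature (Theorem~\ref{thm:smooth}). For arbitrary regions the first question above has a negative answer (Proposition~\ref{prop:pit}).

\section{Contacts and stresses}

Throughout, $d\ge2$, $n\ge2$ and $N=(n-1)(d-1)$. A \emph{region} is a bounded connected open set $\body\subset\R^d$. For $y\in\body$ put $g(y)=\dist(y,\partial\body)$, so that $\body_r=\{g\ge r\}$. For $x=(x_1,\dots,x_n)\in\conf(n)$ put
\[
u_{ij}=\frac{x_i-x_j}{|x_i-x_j|},\qquad
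\tau(x)=\min\Big(\tfrac12\min_{i\ne j}|x_i-x_j|,\ \min_i g(x_i)\Big).
\]
We call $\tau(x)$ the \emph{radius} of $x$, and set $\conf(n,r)=\{\tau\ge r\}$. The \emph{threshold} $r_*$ is the supremum of those $s\ge 0$ for which the inclusion $\conf(n,r)\to\conf(n)$ is a homotopy equivalence whenever $0<r<s$.

Let $x$ have radius $r$. A \emph{contact} $e$ of $x$ is a pair $\{i,j\}$ with $|x_i-x_j|=2r$, or a pair $(i,p)$ with $p\in\partial\body$ and $|x_i-p|=r$. Let $f_e$ be the function $\frac12|x_i-x_j|$ or $|x_i-p|$ respectively. The configuration is \emph{balanced} if
\begin{equation}\label{eq:stress}
\sum_e\omega_e\,df_e|_x=0,\qquad \omega_e>0,
\end{equation}
where $e$ runs over some finite non-empty set of contacts. We call it \emph{fully stressed} if this set can be taken to consist of all its contacts. A straight chain of balls joining opposite faces of a box, with no other contacts, is fully stressed. If a further ball touches just one ball of the chain, the configuration is balanced but not fully stressed.

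\begin{theorem}[{\cite[\S3]{BBK}}]\label{thm:bbk}
The balanced configurations form a closed subset of $\conf(n)$. If none has radius in $[a,b]$, where $0<a<b$, then $\conf(n,b)$ is a strong deformation retract of $\conf(n,a)$.
\end{theorem}

In particular, if no balanced configuration has radius at most $r$, then $\conf(n)$ deformation retracts to $\conf(n,r)$. Indeed, one runs the deformation of $\conf(n,r/2^{k+1})$ onto $\conf(n,r/2^k)$ during the time interval $[2^{-k-1},2^{-k}]$.

The next lemma is essentially \cite[Theorem 4.2]{BBK}.

\begin{lemma}\label{lem:walls}
A balanced configuration contains a family of closed balls with connected union, together with a non-empty finite set of their boundary contacts $(i,p)$, such that $\sum\lambda_{ip}(x_i-p)=0$ for some $\lambda_{ip}>0$.
\end{lemma}

\begin{proof}
After rescaling the weights, \eqref{eq:stress} says that
\[
\sum_j\lambda_{ij}(x_i-x_j)+\sum_p\lambda_{ip}(x_i-p)=0\quad\text{for each }i,
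\]
with non-negative coefficients and $\lambda_{ij}=\lambda_{ji}$. In the graph with edges $\{\lambda_{ij}>0\}$, take a component $I$ that carries a positive coefficient. Summing over $i\in I$ gives the required relation. If all $\lambda_{ip}$ with $i\in I$ were zero, then taking the scalar product with $x_i$ before summing would give $\sum_{i,j\in I}\lambda_{ij}|x_i-x_j|^2=0$, which is impossible.
\end{proof}

We also use one fact from real algebraic geometry. A continuous semi-algebraic function $\phi$ on a compact semi-algebraic set is linear on the simplices of some triangulation \cite[Chapter II]{Shiota}. Hence, for each $c$ and all small $\epsilon>0$, the inclusions
\begin{equation}\label{eq:tame}
\{\phi\ge c+\epsilon\}\subset\{\phi>c\},\qquad
\{\phi\ge c\}\subset\{\phi>c-\epsilon\}\subset\{\phi\ge c-\epsilon\}
\end{equation}
are homotopy equivalences.

\section{Morse theory for convex obstacles}

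In this section $\body$ is a bounded component of the complement of finitely many closed convex semi-algebraic sets, the \emph{obstacles}. On $\body^n$ the function $\tau$ is the minimum of the functions $\frac12|x_i-x_j|$ and $\dist(x_i,O)$, where $O$ is an obstacle. We now let $f_e$ range over this finite family. Each $f_e$ is convex, semi-algebraic, and $C^1$ where it is positive. A ball touches an obstacle in at most one point $p$, and then $\dist(x_i,O)$ and $|x_i-p|$ have the same differential. So the meaning of ``fully stressed'' is unchanged.

Fix $r>0$. Write $X=\{\tau\ge r\}$ and $X^\circ=\{\tau>r\}$, and for $x\in X$ put $A(x)=\{e:f_e(x)=r\}$.

\subsection{Contractible links}

Choose a finite semi-algebraic Whitney stratification of $X$ such that $A(x)$ is constant on each stratum \cite[\S9.7]{BCR}. The \emph{link} at a point $x$ of a stratum $\sigma$ is the intersection of $X$ with a small sphere about $x$ in $x+(T_x\sigma)^\perp$. The point $x$ has arbitrarily small open neighborhoods homeomorphic to the product of $\R^{\dim\sigma}$ with the open cone on the link, in which $\sigma$ corresponds to $\R^{\dim\sigma}$ times the vertex \cite[Part I, \S1.4]{GM}.

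The following two lemmas prove, in this setting, the regularity criterion announced in \cite[\S3.1]{BBK}. The use of stratifications is suggested there.

\begin{lemma}\label{lem:link}
If $x$ has radius $r$ and is not fully stressed, then its link is contractible.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the unit sphere of $(T_x\sigma)^\perp$, and put
\begin{align*}
\Lambda_t&=\{v\in\Sigma: f_e(x+tv)\ge r\text{ for all }e\in A(x)\}\qquad(t>0),\\
\Lambda_0&=\{v\in\Sigma: df_e|_x(v)\ge0\text{ for all }e\in A(x)\}.
\end{align*}
For small $t>0$ the link is $x+t\Lambda_t$. By convexity, $(f_e(x+tv)-r)/t$ decreases to $df_e|_x(v)$ as $t$ decreases to $0$. So the sets $\Lambda_t$ grow with $t$, and $\bigcap_{t>0}\Lambda_t=\Lambda_0$. It follows that $\{(v,t):0\le t\le\epsilon,\ v\in\Lambda_t\}$ is compact and semi-algebraic. It deformation retracts to $\Lambda_\epsilon\times\{\epsilon\}$ by increasing $t$. For small $\epsilon$ it is also homotopy equivalent to $\Lambda_0$, by \eqref{eq:tame} with $\phi=-t$.

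Since $x$ is not fully stressed, Stiemke's theorem of the alternative gives a vector $v_0$ with $df_e|_x(v_0)\ge0$ for all $e\in A(x)$, at least one inequality being strict. These differentials vanish on $T_x\sigma$, so we may take $v_0\in\Sigma$. Then $v_0\in\Lambda_0$ and $-v_0\notin\Lambda_0$. Thus $\Lambda_0$ contracts to $v_0$ along shortest arcs of great circles.
\end{proof}

\begin{lemma}\label{lem:remove}
If an open set $U\subset X$ contains no fully stressed configuration of radius $r$, then $U\cap X^\circ\to U$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Remove the strata of $X\setminus X^\circ$ from $U$ one at a time, in order of increasing dimension. Each step passes from an open set $U'$ to $U'\setminus\sigma$, where $\sigma\cap U'$ is closed in $U'$. The open sets missing $\sigma$, together with the product neighborhoods of points of $\sigma$, form a basis of $U'$. For each member $V$ of this basis, $V\setminus\sigma\to V$ is a weak equivalence: either it is the identity, or both spaces are contractible by Lemma~\ref{lem:link}. A map that is a weak equivalence over every member of a basis is a weak equivalence \cite[Theorem 6]{McCord}.
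\end{proof}

\subsection{Fully stressed configurations}

For the converse we must rule out cancellation between critical points, which may be degenerate and are usually not isolated. Call a closed convex set \emph{strictly convex} if its boundary contains no segment; single points are allowed.

\begin{theorem}\label{thm:criterion}
Suppose that each obstacle is a half-space or is strictly convex. For each $r>0$ and all small $\epsilon>0$, the inclusion
\[
\conf(n,r+\epsilon)\to\conf(n,r-\epsilon)
\]
is a homotopy equivalence if no fully stressed configuration has radius $r$. Otherwise it does not induce an isomorphism on homology.
\end{theorem}

\begin{proof}
By \eqref{eq:tame} it suffices to consider $X^\circ\to X$. Both spaces have the homotopy type of CW complexes, so the first statement is Lemma~\ref{lem:remove} with $U=X$.

For the second, choose a fully stressed $x$ of radius $r$ for which $S=A(x)$ has as few elements as possible. Let $W=\bigcap_{e\in S}\ker df_e|_x$. Let $M\subset W$ consist of the vectors $v=(v_1,\dots,v_n)$ such that
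\begin{itemize}
\item $v_i=v_j$ if balls $i$ and $j$ touch;
\item $v_i$ is parallel to the boundary of each half-space touched by ball $i$;
\item $v_i=0$ if ball $i$ touches a strictly convex obstacle.
\end{itemize}
Every $f_e$ with $e\in S$ is invariant under translation by $M$. Put $Z=X\cap(x+M)$. This is a closed set disjoint from $X^\circ$.

We claim that if $f_e(y)=r$ for all $e\in S$, then $v=y-x$ lies in $M$. Convexity gives $df_e|_x(v)\le0$ for $e\in S$, and \eqref{eq:stress} forces equality throughout. If balls $i$ and $j$ touch, then $v_i-v_j$ is orthogonal to $x_i-x_j$ and their distance is unchanged, so $v_i=v_j$. If ball $i$ touches $O$ at $p$, then $v_i$ is orthogonal to $x_i-p$, as required when $O$ is a half-space. Moreover, the only point of the half-space $\{q:\langle q-p,x_i-p\rangle\le0\}\supset O$ within distance $r$ of $y_i$ is $p+v_i$. Hence $p+v_i\in O$, and $v_i=0$ if $O$ is strictly convex. This proves the claim.

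Next we construct a homomorphism on $H_k(X,X^\circ)$, where $k$ is the dimension of $W'=W\cap M^\perp$. Write points as $x+m+b+c$, with $m\in M$, $b\in W'$ and $c\in W^\perp$. If $c\ne0$, the numbers $df_e|_x(c)$, $e\in S$, are not all zero, so by \eqref{eq:stress} one is negative. By compactness of the unit sphere there is an $\eta>0$ with
\[
\min_{e\in S}f_e(x+m+c)=\min_{e\in S}f_e(x+c)<r\qquad\text{for }0<|c|<\eta.
\]
Thus on the open neighborhood $V=X\cap\{|c|<\eta\}$ of $Z$, the coordinate $b$ vanishes exactly on $Z$. Using excision we obtain
\[
\theta:H_k(X,X^\circ)\to H_k(X,X\setminus Z)\cong H_k(V,V\setminus Z)
\xrightarrow{\,b_*\,}H_k(W',W'\setminus0)\cong\Z.
\]

Let $U\subset V$ be an open neighborhood of $x$ on which $f_e>r$ for all $e\notin S$. By convexity of the $f_e$, a small disk about $x$ in $x+W'$ lies in $U$. It meets $Z$ only at $x$, and defines a class in $H_k(U,U\setminus Z)$ that $b_*$ sends to a generator.

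A fully stressed $y\in U$ of radius $r$ has $A(y)\subset S$. So $A(y)=S$ by minimality, and $y\in Z$ by the claim. Lemma~\ref{lem:remove} therefore applies to $U\setminus Z$ and gives
\[
H_k(U,U\cap X^\circ)\cong H_k(U,U\setminus Z).
\]
The class of the disk thus lifts to $H_k(U,U\cap X^\circ)$. Hence $\theta$ is onto, and $H_k(X,X^\circ)\ne0$.
\end{proof}

For one ball among point obstacles, the corresponding local statement is due to Arnal \cite{Arnal}. The use of convexity to turn infinitesimal motions into actual ones is familiar from Connelly's work on jammed packings \cite{Connelly}.

\begin{corollary}\label{cor:least}
Under the hypothesis of Theorem~\ref{thm:criterion}, the radii of fully stressed configurations form a finite non-empty set, and $r_*$ is its least element.
\end{corollary}

\begin{proof}
A fully stressed $x$ minimizes the convex function $\sum\omega_ef_e$. So two fully stressed configurations with the same set of active functions $f_e$ have the same radius, and there are finitely many radii.

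The inclusion $\conf(n,r)\to\conf(n)$ is a homotopy equivalence for small $r$, by \eqref{eq:tame} applied to $\tau$ on $\overline\body^{\,n}$ with $c=0$. It is not one for large $r$. By Theorem~\ref{thm:criterion} and \eqref{eq:tame}, this property is locally constant away from the fully stressed radii, and cannot hold on both sides of any of them.
\end{proof}

\section{Hard spheres in a convex region}

Now let $\body$ be any convex region. The \emph{minimal width} $w(K)$ of a bounded convex set is the least length of its orthogonal projection to a line. The sets $\body_r$ are compact and convex, and $(1-t)\body_a+t\body_b\subset\body_{(1-t)a+tb}$. So $r\mapsto w(\body_r)$ is non-increasing, concave and left-continuous, hence continuous, on $(0,r_{\rm in}]$, where $r_{\rm in}$ is the inradius. It vanishes only at $r_{\rm in}$. Therefore there is a unique $\rho=\rho(\body,n)>0$ with
\[
w(\body_\rho)=2(n-1)\rho.
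\]

Since $\partial\body$ is not assumed to be regular, we use integral \v Cech cohomology $\check H^*$. It is a homotopy invariant, and agrees with singular cohomology on manifolds and on semi-algebraic sets.

\begin{theorem}\label{thm:convex}
Let $\body$ be a convex region.
\begin{enumerate}
\item If $r<\rho$, then $\conf(n,r)\to\conf(n)$ is an $S_n$-equivariant homotopy equivalence.
\item If $r>\rho$, then $\check H^k(\conf(n,r))=0$ for all $k\ge N$, and $\conf(n,r)$ is not homotopy equivalent to $\conf(n)$.
\end{enumerate}
Thus $r_*=\rho$. This is also the least radius of a balanced configuration.
\end{theorem}

We prove the two parts in the next two subsections. If $\body$ is centrally symmetric, then $w(\body_r)=2(r_{\rm in}-r)$, so $\rho=w(\body)/2n$. If $\body$ is a simplex, then $\body_r$ is a copy of $\overline\body$ scaled by $1-r/r_{\rm in}$, so
\[
\rho=\frac{w(\body)}{2n-2+w(\body)/r_{\rm in}}.
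\]

\subsection{Below the threshold}

Here a homotopy inverse can be written down. Let $K$ be a compact strictly convex body. For $v\ne0$ let $\xi(v)$ be the point of $K$ that maximizes $\langle\cdot,v\rangle$. The map $\xi$ is continuous, and its definition gives
\[
\langle\xi(v)-\xi(v'),v-v'\rangle\ge0,\qquad
\langle\xi(v)-\xi(-v),v\rangle\ge w(K)|v|.
\]
Define $\Phi:\conf(n)\to K^n$ by
\[
\Phi_i(x)=\frac1{n-1}\sum_{k\ne i}\xi(x_i-x_k).
\]
When $K$ is a ball this is, up to scale, the spatial rank of multivariate statistics \cite{MO}. Apply the first inequality to $v=x_i-x_k$ and $v'=x_j-x_k$ for each $k\ne i,j$, and the second to $v=x_i-x_j$. Adding, we get
\begin{equation}\label{eq:rank}
\langle\Phi_i(x)-\Phi_j(x),u_{ij}\rangle\ge\frac{w(K)}{n-1}.
\end{equation}

\begin{lemma}\label{lem:inverse}
Suppose that $\body_s$ contains a strictly convex body $K$ with $w(K)\ge2(n-1)s$. Then $\conf(n,r)\to\conf(n)$ is an equivariant homotopy equivalence for $r\le s$, and no balanced configuration has radius less than $s$.
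\end{lemma}

\begin{proof}
Put $y=(1-t)x+t\Phi(x)$ for $0\le t\le1$. By \eqref{eq:rank} and the concavity of $g$,
\begin{equation}\label{eq:homotopy}
|y_i-y_j|\ge(1-t)|x_i-x_j|+2ts,\qquad g(y_i)\ge(1-t)g(x_i)+ts.
\end{equation}
So this equivariant homotopy preserves both $\conf(n)$ and $\conf(n,r)$, and it ends in $\conf(n,r)$. Hence $\Phi$ is a homotopy inverse to the inclusion.

Let $x$ have radius $r<s$, and put $v=\Phi(x)-x$. For a contact $e=\{i,j\}$, inequality \eqref{eq:rank} gives $df_e(v)\ge s-r$. For $e=(i,p)$, the hyperplane through $p$ with unit normal $\nu=(x_i-p)/r$ supports $\body$. So $\langle\Phi_i(x)-p,\nu\rangle\ge s$, and again $df_e(v)\ge s-r$. This rules out \eqref{eq:stress}.
\end{proof}

Any convex body can be approximated from inside by strictly convex ones. The lemma therefore applies to every $s<\rho$, which proves part (1) of Theorem~\ref{thm:convex}.

Part (1) also holds at $r=\rho$ if $\overline\body$ is strictly convex (take $K=\body_\rho$) or centrally symmetric (take a largest ball in $\body_\rho$). If $\body$ is semi-algebraic, the inclusion is a homotopy equivalence at $r=\rho$ by \eqref{eq:tame}.

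\subsection{Top cohomology}

Let $F_n$ be the configuration space of $n$ points in $\R^d$. For convex $\body$, the inclusion $\conf(n)\to F_n$ is a homotopy equivalence. For later use we allow positive radii $\mathbf r=(r_1,\dots,r_n)$, and put
\[
\conf(\mathbf r)=\{x\in\body_{r_1}\times\dots\times\body_{r_n}:
|x_i-x_j|\ge r_i+r_j\text{ for }i\ne j\}.
\]

\begin{lemma}\label{lem:top}
For every convex $\body$ and every $\mathbf r$, we have $\check H^k(\conf(\mathbf r))=0$ for $k>N$, and the restriction $H^N(F_n)\to\check H^N(\conf(\mathbf r))$ is onto.
\end{lemma}

\begin{proof}
Let $X=\conf(\mathbf r)$, and let $X'\supset X$ be the corresponding space for a large ball containing $\body$. If the ball is large enough, \eqref{eq:homotopy} with $s=\max r_i$ shows that $X'\to F_n$ is a homotopy equivalence.

Write $x_i=(y_i,z_i)\in\R^{d-1}\times\R$, and consider the linear map
\[
\pi(x)=(y_1-y_n,\dots,y_{n-1}-y_n)\in\R^N.
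\]
On a fiber of $\pi$, the condition $|x_i-x_j|\ge r_i+r_j$ reads $|z_i-z_j|\ge c_{ij}$ for a constant $c_{ij}\ge0$. Prescribing the sign of $z_i-z_j$ for each pair with $c_{ij}>0$ splits the fiber of $\pi|_{X'}$ into finitely many disjoint compact convex sets. The fiber of $\pi|_X$ is obtained by intersecting each of them with the convex set $\prod\body_{r_i}$. So the fibers of both maps have no cohomology in positive degrees, and restriction between them is onto in degree $0$.

We use two standard facts about sheaves \cite[\S\S2.5--2.6, 3.2]{KS}. For a proper map, the stalks of the higher direct images are the cohomology groups of the fibers. A sheaf on $\R^N$ has no cohomology above degree $N$.

Put $\mathcal F=(\pi|_X)_*\Z$ and $\mathcal F'=(\pi|_{X'})_*\Z$. The first fact shows that $\mathcal F'\to\mathcal F$ is onto and, by the Leray spectral sequence, that
\[
\check H^k(X)=H^k(\R^N;\mathcal F),\qquad \check H^k(X')=H^k(\R^N;\mathcal F').
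\]
The second gives the vanishing for $k>N$. Applied to the kernel of $\mathcal F'\to\mathcal F$, it shows that $\check H^N(X')\to\check H^N(X)$ is onto.
\end{proof}

Recall the cohomology of $F_n$ from \cite{Cohen}. Let $\alpha_{ij}$ be the pullback of a generator of $H^{d-1}(S^{d-1})$ under $u_{ij}$. Then $\alpha_{ji}=\pm\alpha_{ij}$ and
\begin{equation}\label{eq:arnold}
\alpha_{ij}\alpha_{ik}=\pm\alpha_{ij}\alpha_{jk}\pm\alpha_{ik}\alpha_{kj}
\end{equation}
for distinct $i,j,k$. The group $H^N(F_n)$ is free of rank $(n-1)!$, with basis the products $\alpha_{i_22}\cdots\alpha_{i_nn}$, $i_k<k$.

For a tree $T$ on $\{1,\dots,n\}$ let $\alpha_T=\pm\prod_{ij\in T}\alpha_{ij}$. After relabeling this is a basis element, so it is non-zero. It is pulled back from the top class of $(S^{d-1})^{n-1}$ by the map $(u_{ij})_{ij\in T}$. Hence it vanishes on any subspace where that map is not onto. This last observation is the one Alpert uses for the ball \cite{Alpert}.

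\begin{proof}[End of the proof of Theorem~\ref{thm:convex}]
The classes of paths span $H^N(F_n)$. Indeed, choose a root of a tree $T$. If a vertex $i$ has two children $j$ and $k$, then \eqref{eq:arnold} expresses $\alpha_T$ through two trees with a larger sum of distances to the root. This process ends with paths.

Let $r>\rho$. We may assume that $\body_r$ is non-empty. Its width in some unit direction $u$ is less than $2(n-1)r$. So no configuration in $\conf(n,r)$ has all the successive edges of a spanning path pointing in direction $u$. The class of every path therefore restricts to zero, and Lemma~\ref{lem:top} gives the vanishing in (2). Since $H^N(\conf(n))\ne0$, the two spaces are not homotopy equivalent.

No balanced configuration has radius less than $\rho$, by Lemma~\ref{lem:inverse}. By (2) and Theorem~\ref{thm:bbk} there is one with radius in $[\rho,\rho+\epsilon]$ for every $\epsilon>0$, and hence one of radius $\rho$.
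\end{proof}

For a box, part (2) is the vanishing statement on which the computation of Betti numbers in \cite[\S5.3]{BBK} depends.

\subsection{Unequal radii}

A \emph{cluster} is a family of closed balls of radii $r_1,\dots,r_n$ in $\R^d$ whose union is connected. The balls may overlap.

\begin{theorem}\label{thm:radii}
Let $\body$ be convex. If every cluster has a translate in $\body$, then $\conf(\mathbf r)\to\conf(n)$ is a homotopy equivalence. If some cluster has no translate in $\overline\body$, then $\check H^N(\conf(\mathbf r))$ has rank less than $(n-1)!$, so the two spaces are not homotopy equivalent.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:bbk} is proved in \cite{BBK} for general min-type functions. It and Lemma~\ref{lem:walls} apply equally to the minimum of the functions $|x_i-x_j|/(r_i+r_j)$ and $|x_i-p|/r_i$. For the first statement it is thus enough to exclude balanced configurations with radii $t\mathbf r$, $0<t\le1$.

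Given one, take the balls provided by Lemma~\ref{lem:walls} and enlarge them to their radii $r_i$. Add the remaining balls concentrically with one of them. This is a cluster containing all the contact points $p$ of the lemma. If translation by $v$ moves it into $\body$, then $p+v\in\body$, so $\langle v,x_i-p\rangle>0$ for each of these contacts. This contradicts $\sum\lambda_{ip}(x_i-p)=0$.

Now let $y$ be the centers of a cluster with no translate in $\overline\body$, and let $T$ be a spanning tree of its intersection graph. We may assume that $Q=\prod\body_{r_i}$ is non-empty. Then $y$ lies outside the closed convex set $Q+\{(v,\dots,v):v\in\R^d\}$. So some translation-invariant linear functional $\ell$ satisfies $\ell(y)>\max_Q\ell$. Orient the edges of $T$ and write
\[
\ell(x)=\sum_{ij\in T}\mu_{ij}\langle v_{ij},x_i-x_j\rangle,
\qquad \mu_{ij}\ge0,\quad |v_{ij}|=1.
\]
If some $x\in\conf(\mathbf r)$ had $u_{ij}=v_{ij}$ for all $ij\in T$, then
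\[
\ell(x)\ge\sum_{ij\in T}\mu_{ij}(r_i+r_j)\ge\ell(y),
\]
which is impossible as $x\in Q$. So $\alpha_T$ restricts to zero, and Lemma~\ref{lem:top} bounds the rank.
\end{proof}

Thus, when all radii are scaled together, the threshold is the largest scale at which every cluster has a translate in $\overline\body$. For equal radii, comparison with Theorem~\ref{thm:convex} gives a covering statement of the kind studied in \cite{BC,AKP}.

\section{Hard spheres in a non-convex region}

One bound carries over to every region:
\begin{equation}\label{eq:hull}
r_*\le\rho(\conv\body,n).
\end{equation}
Indeed, the class of a path vanishes on $\conf(n,r)$ for larger $r$. It is non-zero on $\conf(n)$, which contains the configuration space of a small ball.

\subsection{Smooth regions}

Let $\body$ be the interior of a compact smooth $d$-dimensional submanifold of $\R^d$, with inward unit normal $\nu$. Its \emph{rolling radius} $R$ is the largest number such that the open ball of radius $R$ about $p+R\nu(p)$ lies in $\body$ for every $p\in\partial\body$. The principal curvatures $\kappa$, taken positive for a ball, are at most $1/R$.

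On $\{g<R\}$ the nearest boundary point is unique and $g$ is smooth. Its Hessian has eigenvalue $0$ along $\nabla g$, and its other eigenvalues are $-\kappa/(1-\kappa g)\ge-1/(R-g)$; see \cite[\S14.6]{GT}.

\begin{theorem}\label{thm:smooth}
Every smooth region has $r_*\ge R/n$. If all principal curvatures are less than $1/R$, then $r_*=R/n$.
\end{theorem}

For example, a spherical shell of thickness $L$ has $r_*=L/2n$.

\begin{proof}
Let $x$ have radius $r<R/n$, and choose $s$ with $nr<s<R$. Define $\psi(y)=y+(s-g(y))\nabla g(y)$ where $g<s$, and $\psi(y)=y$ elsewhere in $\body$. This map is locally Lipschitz. Where $g<s$, its derivative
\[
I-\nabla g\,\nabla g^{T}+(s-g)\nabla^2g
\]
is positive semi-definite. Integrating along a segment $[y,y']\subset\body$ therefore gives $\langle\psi(y)-\psi(y'),y-y'\rangle\ge0$. This applies to the centers of two touching balls. Their common point cannot lie on $\partial\body$, because $\body$ lies on one side of its boundary.

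Put
\[
v_i=\psi(x_i)-x_i+\frac sn\sum_{k\ne i}u_{ik}.
\]
For a contact $e=\{i,j\}$, the preceding inequality and \eqref{eq:rank} for the unit ball give $df_e(v)\ge s/n-r$. For a boundary contact,
\[
df_e(v)=\langle v_i,\nabla g(x_i)\rangle\ge s-r-\frac{(n-1)s}{n}=\frac sn-r.
\]
So $x$ is not balanced, and $r_*\ge R/n$.

Now suppose that all curvatures are less than $1/R$. A \emph{neck} is a segment of length $2R$ with ends on $\partial\body$ and midpoint in $\body_R$. We recall the standard argument that a neck exists. The map $E(p,t)=p+t\nu(p)$ is a local diffeomorphism near $\partial\body\times[0,R]$. If it were injective on this set, it would be injective on $\partial\body\times[0,R']$ for some $R'>R$, contradicting the maximality of $R$. So some point $z$ with $g(z)=R$ has two nearest boundary points $p$ and $q$.

The $t$-coordinates of the two local inverses of $E$ near $z$ are never both less than $R$, by uniqueness of nearest points. Their gradients $\nu(p)$ and $\nu(q)$ at $z$ are therefore opposite, and $[p,q]$ is a neck. The same argument shows that the midpoint of a neck has no third nearest point.

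Next, if $p',q'\in\partial\body$ are close to the ends $p,q$ of a neck, then
\begin{equation}\label{eq:neck}
|p'-q'|\ge2R,\quad\text{with equality only if $[p',q']$ is a neck.}
\end{equation}
Indeed, the interior of $[p',q']$ lies in $\body$, and all nearest boundary points of its points are close to $p$ or $q$. If $g<R$ along the segment, the nearest point would move continuously from $p'$ to $q'$, which is impossible. So the segment meets $\body_R$, and \eqref{eq:neck} follows.

Put $r=R/n$. Let $Z$ be the compact set of configurations of radius $r$ in which the balls are lined up, in order, along a neck. Near $Z$, the function $\tau$ is the minimum of the smooth functions
\[
f_0=g(x_1),\qquad f_i=\tfrac12|x_{i+1}-x_i|\quad(0<i<n),\qquad f_n=g(x_n).
\]
For $x\in Z$, let $D$ be a small closed $n$-disk about $x$ obtained by sliding the centers along the neck. On $D$ the $f_i$ are affine and satisfy
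\[
f_0+2f_1+\dots+2f_{n-1}+f_n=2nr,
\]
and the differences $f_i-f_0$, $1\le i\le n$, are coordinates. Hence $\tau<r$ on $D\setminus\{x\}$. Also, near $Z$ the set $Y=\{f_0=\dots=f_n\}$ is a submanifold of codimension $n$, meeting $D$ transversally and only at $x$.

On $Y$, the number $2n\tau$ is the length of a broken line from $\partial\body$ through $x_1,\dots,x_n$ to $\partial\body$. By \eqref{eq:neck}, $\tau>r$ on $Y\setminus Z$ near $Z$. Let $Y_0$ be a small compact neighborhood of $Z$ in $Y$ that is a manifold with boundary.

For small $\epsilon$ we have $\tau\ge r+\epsilon$ on $\partial Y_0$ and $\tau<r-\epsilon$ on $\partial D$. The mod $2$ intersection number with $D$ is then defined on
\[
H_{n(d-1)}\big(\conf(n,r-\epsilon),\conf(n,r+\epsilon);\Z/2\big),
\]
and takes the value $1$ on $[Y_0]$. This group is therefore non-zero for all small $\epsilon$, and $r_*\le R/n$.
\end{proof}

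\subsection{A chain without a perestroika}

In general the threshold can exceed the first balanced radius by an arbitrary factor. Write points of $\R^d$ as $(y,z)\in\R^{d-1}\times\R$. For $0<a<1/4$ and $0\le\delta<1$, consider a cube with a pit in its floor:
\[
\body^\delta=\{\|y\|_\infty<1,\ 0<z<2\}\cup\{\|y\|_\infty<a(1+\delta z),\ -1<z\le0\}.
\]

\begin{proposition}\label{prop:pit}
For every $n\ge2$, the region $\body^0$ has a fully stressed configuration of radius $a/n$, but its threshold is at least $1/4n$.
\end{proposition}

\begin{proof}
A straight chain across the middle of the pit, at height $-1/2$, is fully stressed and has radius $a/n$.

Let $\delta>0$, so that the floor of $\body^\delta$ is the graph of a Lipschitz function of $y$. Suppose that a balanced configuration in $\body^\delta$ has radius less than $1/4n$. The union of the balls in Lemma~\ref{lem:walls} then has diameter less than $1/2$. If all their contact points lie on the floor, each $x_i-p$ has positive last coordinate. Otherwise the union meets the ceiling or a side of the cube, so it misses the closure of the pit. It then touches only faces of the cube, no two of them opposite. Both cases contradict Lemma~\ref{lem:walls}.

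Let $\tau^\delta$ be the radius function of $\body^\delta$. By Theorem~\ref{thm:bbk} and \eqref{eq:tame}, the inclusion $\{\tau^\delta>r\}\to\{\tau^\delta>0\}$ is a homotopy equivalence for $r<1/4n$ and $\delta>0$. As $\delta$ decreases to $0$, these open sets increase to $\{\tau^0>r\}$ and $\{\tau^0>0\}$. Homotopy groups commute with increasing open unions, so the same holds for $\delta=0$. By \eqref{eq:tame} it holds for the closed sets $\{\tau^0\ge r\}$ as well.
\end{proof}

The complement of $\body^0$ is a finite union of convex polyhedra. So the hypothesis on the obstacles in Theorem~\ref{thm:criterion} cannot be weakened to convexity.

\section{Concluding remarks}

For a smooth non-convex region whose rolling radius is limited by curvature, we have only the bounds $R/n\le r_*\le\rho(\conv\body,n)$ of Theorem~\ref{thm:smooth} and \eqref{eq:hull}. Both are of order $1/n$, and both are attained by a ball. It would be interesting to know whether Corollary~\ref{cor:least} holds for a generic smooth region. For convex regions, the only radius we have left undecided is $r=\rho$ itself, when the region is not strictly convex, centrally symmetric or semi-algebraic.

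The threshold for connectivity, also asked about in \cite{BBK}, is not determined here. Theorem~\ref{thm:criterion} shows that in a box one need only examine fully stressed configurations to find it.

\end{document}
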